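# Is the Strange Magnetic Moment of the Nucleon Positive at Weak Coupling?

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

> The strange magnetic moment $\mu_s$ is calculated in QCD for a nucleon whose valence quarks are heavy enough to be weakly bound. The complete $O(\alpha_s^3)$ term is obtained, including two- and three-quark contributions, and the strange quark may be arbitrarily light. For a light strange quark this term is the integral of a positive kernel against a squared determinant. It is therefore positive for every symmetric S-wave state, and asymptotically $\mu_s=(5/9\pi)\,\alpha_s^3\,[\ln(1/\alpha_s)+O(1)]$. Since lattice QCD gives $\mu_s<0$ at the physical point, $\mu_s$ changes sign as the up and down masses are raised at fixed strange mass.

Kaplan and Manohar¹ identified the strange vector current as a measurable probe of the nucleon's sea. McKeown² then observed that $\mu_s$ must be positive if the up quark anomalous moment exceeds the down quark one in magnitude, and argued by analogy that it should. Lattice calculations³ have since found the opposite sign. The latest, taken to the continuum at physical quark masses, gives⁴ $\mu_s=-0.01792(195)(18)$.

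Much less is known about the sign analytically. The closest result is that of Ji and Toublan,⁵ who found a positive contribution from an asymptotically heavy sea quark, given the proton's tensor charges. Their method replaces the quark loop by a local operator, so it cannot treat a light sea quark, for which they expected a negative sign. Simply lowering the loop mass in the single-quark calculation produces an infrared divergence.⁶ In studies of heavy-quark bound states, the light loops cancel in the sum over electric charges and are dropped.⁷

In this Letter I determine $\mu_s$ for a light strange quark by making the valence quarks heavy instead. The divergence cancels against diagrams involving two and three valence quarks, and the sign of the sum can be established without knowing the wave function. The reduction of $\mu_s$ to an integral uses the standard power counting of nonrelativistic QCD.⁸ The properties of that integral are then proved exactly.

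The flavor form factors of the proton are defined without charge factors,

$$
\langle N|\bar q_f\gamma^\mu q_f|N\rangle=\bar u_N\Big[F_1^f\gamma^\mu+\frac{i}{2M_N}F_2^f\sigma^{\mu\nu}k_\nu\Big]u_N ,\qquad \mu_s=F_2^s(0). \tag{1}
$$

Set $m_u=m_d=M$ and $m_s=m\lesssim M$, with $M\alpha_s^2\gg\Lambda_{\rm QCD}$. The nucleon is then the ground state of three quarks with pair potential $-2\alpha_s/3r_{ij}$. Its mass is $M_N\simeq3M$, and its size is of order $R=1/(\alpha_sM)$. The spatial wave function $\psi$ is nodeless and nondegenerate, hence rotationally invariant and totally symmetric.

The formula to be derived is

$$
\mu_s=\frac{5\alpha_s^3}{9\pi}\left[\frac{3}{2\pi^2}A\!\left(\frac Mm\right)+\int d\nu_m\,(W-1)\right], \tag{2}
$$

with corrections of higher order in $\alpha_s$ and in $\Lambda_{\rm QCD}/M\alpha_s^2$. The weight $W$, given in eq. (6), contains the wave function. The measure $d\nu_m$, given in eqs. (14) and (15), contains the strange loop. Finally, $(\alpha/\pi)^3A(M/m)$ is the QED light-by-light anomalous moment of a lepton of mass $M$ due to a loop of mass $m$. It is known exactly,⁹ and for large argument

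$$
A(x)=\frac{2\pi^2}{3}\ln x+\frac{59\pi^4}{270}-3\zeta(3)-\frac{10\pi^2}{3}+\frac23+o(1)\equiv\frac{2\pi^2}{3}(\ln x-c_0)+o(1), \tag{3}
$$

where $c_0\simeq2.21$.

We first identify the diagrams. Couple a uniform field $\mathbf B$ to the strange current. Charge conjugation requires the loop to emit at least three gluons, and the three-gluon loop is $d^{abc}/4$ times the QED one. The symmetric tensor $d^{abc}$ annihilates any vertex joining these gluons to each other. At order $g^6$, therefore, all three end on valence quarks. With valence velocity $v\sim\alpha_s$, the momentum regions contribute as follows.

(i) Momenta of order $M$ give a local moment when the gluons end on one quark. Otherwise they give contact interactions, suppressed by $(MR)^{-3}$.

(ii) For momenta of order $1/R$, the valence quarks are static sources. Their motion and Coulomb rescattering take a time $R/v$, so these correct the exchange at relative order $v$. At order $M^0$ time reversal forbids a magnetic moment. At order $1/M$ the spin-independent terms are vector operators, which vanish in an S state. What remains is one chromomagnetic vertex and two Coulomb vertices. Because the color factor is symmetric, the sum over orderings on each quark line sets the gluon energies to zero, as in QED.

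(iii) Momenta of order $Mv^2$ see a color singlet, which they can excite and de-excite only through multipole couplings. The leading spin-dependent terms have two electric dipole vertices and a magnetic one, or two magnetic ones. Both are of relative order $v^2$. Still softer fields give power corrections.

(iv) If one gluon is much softer than the other two, its phase space $\int d^3q/q^2$ costs at least one power of the ratio of scales, up to logarithms.

Only (i) and (ii) survive. Their one-quark parts add up to the on-shell Pauli form factor of a quark, $\frac5{18}(\alpha_s/\pi)^3A(M/m)$. The remaining diagrams describe a strange loop in static fields.

Consider their color structure. Let $C_{ijk}=\frac14d^{abc}T_i^aT_j^bT_k^c$, where the subscripts label valence quarks. The total color charge annihilates the nucleon, so $\sum_kC_{ijk}=0$, and

$$
C_{111}=\tfrac5{18},\qquad C_{112}=-\tfrac12C_{111},\qquad C_{123}=C_{111}. \tag{4}
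$$

Let the magnetic gluon carry momentum $\mathbf q_1$ and the Coulomb gluons $\mathbf q_2,\mathbf q_3$, with $\sum\mathbf q_i=0$. Fix the quark that carries the magnetic vertex and sum over the nine attachments of the Coulomb gluons. The result is $\frac5{18}W$, where

$$
W=1-\sum_{i=1}^3S_2(q_i)+2S_3,\qquad S_2(q)=\int|\psi|^2e^{i\mathbf q\cdot(\mathbf r_1-\mathbf r_2)},\qquad S_3=\int|\psi|^2e^{i\sum\mathbf q_j\cdot\mathbf r_j}. \tag{5}
$$

The term 1 is the one-quark part. This combination is familiar from the coupling of the odderon to a baryon.¹⁰

For our purpose the important fact is that $W$ is the average of a square. Let $\mathbf p_1,\mathbf p_2,\mathbf p_3$ be the vertices of the triangle with sides $\mathbf q_i$. Then

$$
W=\frac16\int|\psi|^2\,\Big|\det\big(e^{i\mathbf p_j\cdot\mathbf r_k}\big)\Big|^2\ \ge0 . \tag{6}
$$

To see this, expand both determinants and use the symmetry of $|\psi|^2$ to remove one sum over permutations. In the other sum the identity gives 1, the transpositions give $-S_2(q_i)$, and each three-cycle gives $S_3$.

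Next we need the loop. Take a fermion of unit charge in the field $\mathbf B$, an electrostatic potential $V$, and the field of a point dipole $\mathbf d$. The dipole has potential $\mathbf A=i\mathbf q_1\times\mathbf d/q_1^2$ and field $\mathbf h=\mathbf d-\hat{\mathbf q}_1(\hat{\mathbf q}_1\cdot\mathbf d)$. Put $\phi=iV$, square the Dirac operator, and integrate over Euclidean frequency. The part of the vacuum energy even in $\phi$ has the worldline form¹¹

$$
E=\int_0^\infty\frac{dT}{T}\frac{e^{-m^2T}}{(4\pi T)^2}\int d^3y_0\;\mathbb E\,{\rm tr}\,{\cal P}\exp\Big[i\oint(\mathbf A+\mathbf A_B)\cdot d\mathbf y-T\,{\rm Var}\,\phi+T\!\int_0^1\! d\tau\,\boldsymbol\sigma\cdot(\mathbf B+\mathbf h+\nabla\phi)\Big]. \tag{7}
$$

Here $\mathbf A_B=\frac12\mathbf B\times\mathbf y$, and ${\rm Var}\,\phi$ is the variance of $\phi$ along the path. The symbol $\mathbb E$ averages over closed Gaussian paths centered at $\mathbf y_0$. Each component has mean squared displacement $2Tx(1-x)$ over an arc $x$ of the parameter $\tau$.

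We want the term with one vertex for each $\mathbf q_i$ and one power of $\mathbf B$. Let $x_i$ be the arc opposite vertex $i$, so that $\sum x_i=1$. Let $\langle\cdots\rangle$ be the normalized average over this simplex. Define

$$
\begin{gathered}
(a,b,c)=(q_1^2,q_2^2,q_3^2),\qquad u=-\mathbf q_2\cdot\mathbf q_3,\quad u_2=-\mathbf q_1\cdot\mathbf q_3,\quad u_3=-\mathbf q_1\cdot\mathbf q_2,\\
\mathbf N=\mathbf q_1\times\mathbf q_2,\qquad N^2=bc-u^2=ua+u_2u_3,\qquad n=N^2/a,\\
G_i=x_i(1-x_i),\qquad X=x_1x_2x_3,\\
\Delta=ax_2x_3+bx_1x_3+cx_1x_2=uG_1+u_2G_2+u_3G_3,\qquad \gamma=uG_1-\Delta .
\end{gathered} \tag{8}
$$

The plane waves average to $e^{-T\Delta}$. They also shift the mean path to $-iT\sum_j\mathbf q_j|\tau-\tau_j|(1-|\tau-\tau_j|)$. For the cyclic order 1, 2, 3, the orbital insertions and their mutual contraction are therefore

$$
\begin{aligned}
i\textstyle\oint\mathbf A_B\cdot d\mathbf y&\to-2iT^2X\,\mathbf B\cdot\mathbf N,\\
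i\textstyle\oint\mathbf A\cdot d\mathbf y&\to-2Tx_1\,\mathbf A\cdot\mathbf q_2,\\
\text{contraction}&\to-2iT^2\,\mathbf B\cdot[\mathbf A\times(\mathbf q_2G_3+\mathbf q_3G_2)].
\end{aligned} \tag{9}
$$

The variance gives $2T(1-\delta)$, where $\delta$ replaces the simplex average by the unit-length integral along the edge $x_1=0$. Half the ordered spin traces are

$$
\begin{aligned}
\phi\phi:&\quad T^2u, &\qquad hB:&\quad T^2\,\mathbf h\cdot\mathbf B,\\
\phi\phi h:&\quad iT^3\,\mathbf h\cdot\mathbf N, & \phi\phi B:&\quad iT^3(1-2x_1)\,\mathbf B\cdot\mathbf N,
\end{aligned}
$$

$$
\phi\phi hB:\quad T^4\big[u(1-2x_1)\,\mathbf h\cdot\mathbf B-(1-2x_2)(\mathbf B\cdot\mathbf q_2)(\mathbf h\cdot\mathbf q_3)-(1-2x_3)(\mathbf B\cdot\mathbf q_3)(\mathbf h\cdot\mathbf q_2)\big]. \tag{10}
$$

The opposite cyclic order gives the same products.

Since $W$ does not depend on the orientation of the triangle, we may replace $d_iB_j$ by $\frac13\delta_{ij}\,\mathbf d\cdot\mathbf B$. The products of eqs. (9) and (10) then sum to $\frac13\mathbf d\cdot\mathbf B\,T^3P$, with

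$$
P=4\,[2(1-\delta)+Tu]\Big(Tnx_1X+\frac\gamma a\Big)+2T^2N^2X+\Big\{4(1-\delta)+2Tu(1-2x_1)+4Tnx_1^2\Big\}. \tag{11}
$$

The term in braces simplifies on integration by parts. Let $\partial$ be the derivative along the direction $(1,-u_3/a,-u_2/a)$ in the simplex. Then

$$
\partial\Delta=u-2nx_1,\qquad\langle\partial f\rangle=-2\int_{x_1=0}f+\frac{2u_3}{a}\int_{x_2=0}f+\frac{2u_2}{a}\int_{x_3=0}f . \tag{12}
$$

Choose $f=(2-4x_1)e^{-T\Delta}$. The last two edge integrals vanish by antisymmetry under $x_1\to1-x_1$. Under the average, eq. (12) thus allows the replacement

$$
\{\cdots\}\to4TnG_1 . \tag{13}
$$

With $D=m^2+\Delta$, the dimensionless kernel $K_m=a\int dT\,\langle Pe^{-TD}\rangle$ becomes

$$
K_m=8\int_0^1\!\frac{ax(1-x)\,dx}{m^2+ax(1-x)}+\Big\langle\frac{8\gamma}{D}+\frac{4u\gamma+4N^2(G_1+2x_1X)}{D^2}+\frac{4N^2X(a+2ux_1)}{D^3}\Big\rangle . \tag{14}
$$

Remembering that $\phi\phi=-VV$, we find the induced moment

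$$
-\frac{\partial E}{\partial\mathbf B}=\frac{\mathbf d}{48\pi^2}\int\frac{d^3q_2\,d^3q_3}{(2\pi)^6}\,V(q_2)V(q_3)\,\frac{K_m}{a}.
$$

For quark sources, $\mathbf d=g^2\boldsymbol\sigma/2M$ and $V=g^2/q^2$. The moment is then $(\boldsymbol\sigma/2M)(2\alpha_s^3/3\pi)\int d\nu_m$, where

$$
d\nu_m=\frac{K_m}{4\pi^2}\,\frac{dq_1\,dq_2\,dq_3}{q_1q_2q_3} \tag{15}
$$

and the $q_i$ range over the sides of all triangles. Now insert the weight $\frac5{18}(W-1)$ and add the one-quark term. The quark spins add to the nucleon spin, and conversion to nuclear magnetons supplies a factor $M_N/M=3$. This establishes eq. (2).

The quark loop in a constant field has been calculated in other forms for the muon anomaly¹² and for atomic $g$ factors,¹³ and two known limits check eq. (14). First, at small momenta it gives

$$
K_m/a\to(28n-16u)/45m^4 . \tag{16}
$$

This is the orientation average of the Euler–Heisenberg term $[7(\mathbf e\cdot\mathbf H)^2-(\mathbf e^2+\mathbf H^2)^2]/45m^4$, with $\mathbf e=\nabla\phi$ and $\mathbf H=\mathbf B+\mathbf h$.

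Second, with both Coulomb sources at one point, the diagram is the virtual Delbrück amplitude $F$ of ref. 13:

$$
\int\frac{d^3q_2}{(2\pi)^3}\frac{K_m}{abc}=\frac{2F(q_1/m)}{m^3}.
$$

For $q_1\to0$, average over the direction of $\mathbf q_2$ and put $z=Tq_2^2$, $G=x(1-x)$. Then $\langle Pe^{-T\Delta}\rangle$ reduces to

$$
\int_0^1dx\,\Big[\tfrac43(1-e^{-zG})+\big(z(\tfrac{16}9G^2+\tfrac83G-\tfrac23)+\tfrac89z^2G^2\big)e^{-zG}\Big].
$$

The remaining Gaussian and beta integrals give $F(0)=7/1152$, the published value. I will also use the large-argument result of ref. 13, which in the present notation reads

$$
\int_{q_1<L}d\nu_m=\int_0^{L/m}2x^2F(x)\,dx=\ln\frac Lm-c_1+o(1),\qquad c_1\simeq2.24 . \tag{17}
$$

We can now address the sign. I will show that *the massless kernel is positive for every nondegenerate triangle.* At $m=0$, eq. (14) is

$$
K_0=\Big\langle-\frac{4u(1-2G_1)}{\Delta}+\frac{4u^2G_1+4N^2(G_1+2x_1X)}{\Delta^2}+\frac{4N^2X(a+2ux_1)}{\Delta^3}\Big\rangle . \tag{18}
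$$

Three identities bring this to a useful form. The first is eq. (12) with $f=G_1/\Delta$:

$$
u\Big\langle\frac{G_1}{\Delta^2}\Big\rangle=\Big\langle\frac{1-2x_1}{\Delta}\Big\rangle+2n\Big\langle\frac{x_1G_1}{\Delta^2}\Big\rangle+\frac{2(u-2n)}{bc}. \tag{19}
$$

For the other two, write $x_1=x$ and $x_2=(1-x)y$, so that the measure is $2(1-x)\,dx\,dy$. Then $\Delta=(1-x)w$, where

$$
w=x\ell+(1-x)\eta,\qquad\ell=cy+b(1-y),\qquad\eta=ay(1-y).
$$

We have $\partial_x(x^2/w^2)=2\eta x/w^3$, $\partial_x(x^3/w^2)=x^2/w^2+2\eta x^2/w^3$, and $\int_0^1dy/\ell^2=1/bc$. Hence

$$
a\Big\langle\frac X{\Delta^3}\Big\rangle=\frac1{bc},\qquad\Big\langle\frac{x_1G_1}{\Delta^2}\Big\rangle+2a\Big\langle\frac{x_1X}{\Delta^3}\Big\rangle=\frac2{bc}. \tag{20}
$$

Let $\theta$ be the angle of the triangle opposite $q_1$, so that $u=\sqrt{bc}\cos\theta$. Substituting eqs. (19) and (20) into eq. (18) gives

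$$
K_0=4+4\cos^2\theta-8u\Big\langle\frac{x_1^2}{\Delta}\Big\rangle+4N^2\Big\langle\frac{(G_1+2x_1X)\Delta-2ux_1X}{\Delta^3}\Big\rangle . \tag{21}
$$

If $u\le0$, every term is nonnegative. Suppose instead that $u>0$. Then

$$
\Delta\ge x_1(bx_3+cx_2)\ge2ux_1\sqrt{x_2x_3},\qquad G_1\ge2x_1\sqrt{x_2x_3}.
$$

Thus $G_1\Delta\ge4ux_1X$, and the last term of eq. (21) is again nonnegative. Also $w\ge x\ell$, so the Cauchy–Schwarz inequality gives $\langle x_1^2/\Delta\rangle\le\int_0^1dy/\ell\le1/\sqrt{bc}$. We conclude that

$$
K_0\ge4(1-\cos\theta)^2\quad(\theta<\pi/2),\qquad K_0\ge4\quad(\theta\ge\pi/2). \tag{22}
$$

It remains to show that eq. (2) converges and has a massless limit. Let $Q$ be the largest of the $q_i$ and $\epsilon Q$ the smallest. Below, $C$ denotes constants independent of $m$, $M$ and $R$.

The quantities $\Delta$ and $N^2X$ are the trace and determinant of the planar covariance matrix of the points $\mathbf p_i$ with weights $x_i$. Hence $4N^2X\le\Delta^2$. We also have $(u^2+N^2)G_1=bcG_1\le Q^2\Delta$, $x_1X\le G_1$ and $\Delta\le Q^2$. Applied term by term to eq. (14), these give $|K_m|\le CQ^2\langle1/D\rangle$.

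If $q_k$ is the shortest side and $i,j$ label the others, then

$$
\Delta/Q^2\ge\tfrac14G_k+\epsilon^2x_ix_j\ge(\tfrac14G_k)^{3/4}(\epsilon^2x_ix_j)^{1/4}.
$$

The inverse of the right side is integrable on the simplex, so $Q^2\langle1/\Delta\rangle\le C\epsilon^{-1/2}$. The middle side exceeds $Q/2$ and varies over an interval no longer than $\epsilon Q$. Integrating over it gives

$$
|d\nu_m|\le C\min(1,Q^2/m^2)\,\frac{d\epsilon}{\sqrt\epsilon}\,\frac{dQ}{Q}. \tag{23}
$$

The density $|\psi|^2$ has a finite second moment. It also has an integrable gradient, because the kinetic energy is finite. Eqs. (5) and (6) therefore imply

$$
W\le C(QR)^2,\qquad|W-1|\le\frac{C}{1+\epsilon QR}. \tag{24}
$$

For $mR\ge1$, eqs. (23) and (24) bound the integral in eq. (2) by $C(mR)^{-1/2}$. For $mR\le1$, split the weight using step functions:

$$
W-1=[W-\Theta(q_1-L)]-\Theta(L-q_1). \tag{25}
$$

With $L=1/R$, the integral of the square bracket is bounded uniformly in $m$, and that of the last term is given by eq. (17). Its $\ln m$ cancels the one in eq. (3). Thus, uniformly for $0\le m\le M$,

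$$
\mu_s=\frac{5\alpha_s^3}{9\pi}\left[\ln\frac{M}{\max(m,\ \alpha_sM)}+O(1)\right]. \tag{26}
$$

The coefficient of the logarithm is the QED one,⁹˒¹⁴ multiplied by color and mass factors. Color neutrality cuts it off at the size of the nucleon.

For a light strange quark we can keep the constant as well. In eq. (25) choose $L=\lambda M$, with $\lambda=e^{c_1-c_0}\simeq1.03$. Eqs. (3) and (17) then cancel completely as $m\to0$, and eq. (23) allows the limit to be taken under the remaining integral. The region $q_1>\lambda M$ contributes at most $C(MR)^{-1/2}$, which vanishes at weak coupling. The full $O(\alpha_s^3)$ result for $mR\ll1$ is therefore

$$
\boxed{\;\mu_s=\frac{5\alpha_s^3}{216\pi^3}\int_{q_1<\lambda M}\frac{dq_1\,dq_2\,dq_3}{q_1q_2q_3}\;K_0\int|\psi|^2\,\Big|\det\big(e^{i\mathbf p_j\cdot\mathbf r_k}\big)\Big|^2\;>\;0\;} \tag{27}
$$

By eq. (22), every configuration of gluon momenta contributes with the same sign. The Coulombic form of $\psi$ was not used in this conclusion, only its symmetry, finite size and finite kinetic energy.

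Table 1 collects the regimes. The third row uses $A(1)=0.371$. The fourth uses the small-argument limit⁹ of $A$, and agrees with the single-quark result of ref. 5.

**Table 1**

| Valence mass | Strange mass | $\mu_s$ |
|---|---|---|
| heavy | $m\ll\alpha_sM$ | eq. (27), asymptotically $\frac{5}{9\pi}\alpha_s^3\ln(1/\alpha_s)$ |
| heavy | $\alpha_sM\ll m\ll M$ | $\frac{5}{9\pi}\alpha_s^3\,[\ln(M/m)-2.21]$ |
| heavy | $m=M$ | $0.309\,(\alpha_s/\pi)^3$ |
| heavy | $m\gg M$ | $\frac56\big[\frac32\zeta(3)-\frac{19}{16}\big](\alpha_s/\pi)^3M^2/m^2$ |
| physical | physical | $-0.018(2)$, ref. 4 |

Let us return to the argument of ref. 2. Through first order in $\alpha_s$, each valence quark has anomalous moment $\kappa=2\alpha_s/3\pi$. The spin weights $\frac43$ and $-\frac13$ then give $F_2^u=2+4\kappa$ and $F_2^d=-2-\kappa$. Both expectations of that paper, $|F_2^u|>|F_2^d|$ and $\mu_s>0$, thus hold in weakly coupled QCD, although both fail at the physical point.

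Now hold $m_s$ at its physical value and increase $m_u=m_d$. The moment starts out negative⁴ and eventually obeys eq. (27), so it must change sign. This reversal is distinct from the one in the sea quark mass discussed in ref. 5, and it could be sought on the lattice. It follows that no argument valid for all valence masses can fix the sign of $\mu_s$. In particular, a light sea quark need not contribute negatively.

I have not calculated $\mu_s$ at the physical masses or located the sign change, since both lie outside the weak-coupling expansion. The pointwise inequality (22) is also special to the massless loop, as eq. (16) shows. Within these limits, eq. (27) restricts the possible explanations of the physical sign. Three-gluon exchange between a massless strange loop and nonrelativistic quarks cannot give $\mu_s<0$ for any symmetric S-wave function. The negative value must come from effects absent in that description, such as the kaon cloud of hadronic models.¹⁵
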